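\documentclass[10pt,reqno]{amsart}

\usepackage{amssymb}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\kk}{{\mathbf k}}
\newcommand{\GG}{{\mathcal G}}
\newcommand{\VV}{{\mathcal V}}
\newcommand{\PP}{{\mathcal P}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title[Conditionally flat localizations]{Conditionally flat localizations of connected spaces and groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A localization is conditionally flat if the fibration sequences, or group extensions, that it preserves are stable under pullback. Farjoun and Scherer proved that for spaces this singles out the nullifications. For groups they gave two sufficient conditions and asked three questions.

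We characterize all conditionally flat localizations of groups. The surjective ones are exactly those which, inside some variety, invert epimorphisms onto free groups of that variety. We answer the three questions; in particular rationalization is not conditionally flat. For spaces we weaken the condition by testing it only on fibrations with connected fiber. Among the localizations which are surjective on $\pi_1$, or have a local $K(\kk,2)$ for some field $\kk$, the weaker condition holds exactly for those coming from conditionally flat localizations of groups and for the nullifications over wedges of circles.
\end{abstract}

\maketitle

\section*{Introduction}

Suppose that a localization functor $L$ carries $K\to E\to B$ to a fibration sequence. Does it still do so after the sequence has been pulled back along a map $X\to B$? Following Farjoun and Scherer \cite{FS}, we call the given sequence \emph{$L$-flat}, and we call $L$ \emph{conditionally flat} if the answer is always yes. The same words apply to extensions of groups.

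Building on \cite{BF}, it is shown in \cite{FS} that a localization of spaces is conditionally flat if and only if it is a nullification. For groups that paper proves conditional flatness of nullifications and of reflections onto varieties, gives no converse, and ends with three questions. Gran and Scherer \cite{GS} extended the sufficient conditions to semi-abelian categories and identified conditional flatness with admissibility in the sense of Janelidze and Kelly \cite{JK}. We know of no earlier classification for groups.

The theorem for spaces is proved by testing $L$ on path fibrations, whose fibers are often disconnected, whereas a group extension has a connected fiber. The true counterpart of the problem for groups is therefore conditional flatness \emph{on connected spaces}, where all three terms of a sequence are connected. Under this weaker condition the point is replaced by a \emph{graph}, by which we mean a wedge of circles. A \emph{nullification over graphs} inverts maps $A\to\Gamma$ to graphs, with connected fibers $\Phi$, and kills the suspensions $\Sigma\Phi$. When each $\Gamma$ is a point this is an ordinary nullification.

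\medskip

\noindent{\bf Theorem~\ref{thm:spaces}.}
{\it Let $L$ be a homotopy localization. Assume that $X\to LX$ is always surjective on $\pi_1$, or that $K(\kk,2)$ is local for some field $\kk$. Then $L$ is conditionally flat on connected spaces if and only if it is a nullification over graphs or has the form $X\mapsto K(L'\pi_1X,1)$ for a conditionally flat localization $L'$ of groups.}

\medskip

We have not been able to remove the assumption. For groups none is needed. Given an extension $K\to E\to Q$ of local groups and a homomorphism $\varphi\colon K\to C$ to a local group, let $N(\varphi)$ be the normalizer in $E\times C$ of $K_\varphi=\{(k,\varphi(k))\}$. Put $W(\varphi)=N(\varphi)/K_\varphi$.

\medskip

\noindent{\bf Theorem~\ref{thm:groups}.}
{\it For any localization $L$ of groups the following are equivalent: $L$ is conditionally flat; all groups $W(\varphi)$ are local; all groups $N(\varphi)$ are local and $L$ is the localization with respect to homomorphisms $A\to LF$ with $F$ free.}

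\medskip

For epireflections, that is, when $G\to LG$ is always onto, this criterion becomes a list. The two families of \cite{FS} are its extreme cases, and there are many examples in between.

\medskip

\noindent{\bf Theorem~\ref{thm:epi}.}
{\it An epireflection is conditionally flat if and only if there are a variety $\VV$ and epimorphisms $A_i\to F_i$ onto free groups of $\VV$ such that the local groups are the groups $C\in\VV$ for which every $A_i\to C$ factors through $F_i$.}

\medskip

These results answer the questions of \cite{FS}. Question~A asks for a conditionally flat localization which is not an epireflection. The right exact functor $G\mapsto G_{ab}\otimes\Q$ is an easy example, and Theorem~\ref{thm:closure} gives one whose local groups satisfy no law. Question~B asks whether rationalization is conditionally flat. It is not, and neither is Bousfield's $HR$-localization (Theorem~\ref{thm:negative}), although both are right exact in the weaker sense of Keune \cite{AIP}. Question~C asks what the notion means for abelian or nilpotent groups; see Corollary~\ref{cor:nilpotent}.

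\medskip

\noindent{\bf Organization and content.}
Section~\ref{sec:notation} fixes the terminology and recalls a reduction common to both settings. Section~\ref{sec:spaces} treats connected spaces and Section~\ref{sec:groups} treats groups. The last section contains examples, counterexamples and the questions we leave open.

\section{Notation and terminology}
\label{sec:notation}

A localization $L$ comes with natural maps $\eta\colon X\to LX$. It is the localization \emph{with respect to} a class $S$ of maps if the local objects are exactly those $C$ for which $\Hom(-,C)$ inverts $S$. For spaces we use instead the unpointed mapping space $\Map(-,C)$, and all limits, colimits and fibers are homotopy ones. Local objects are closed under limits and retracts, and $L$-equivalences are closed under colimits. Localizations with respect to a set of maps always exist \cite{Dror,AR}.

For spaces we assume as usual that $S$ consists of maps between connected spaces. Then a space is local if and only if its components are, and $L$ preserves connectedness. A space $K(G,1)$ is local if and only if $\Hom(-,G)$ inverts $\pi_1f$ for all $f\in S$.

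For groups we allow $L$ to be defined on any class $\GG$ closed under subgroups, quotients and finite products. Examples are the class of all groups, which is the default, a variety, or the class of all nilpotent groups. Commutators are $[a,b]=aba^{-1}b^{-1}$.

\begin{definition}
An \emph{extension} $K\to E\to B$ is a short exact sequence of groups, or a fibration sequence of connected spaces. It is \emph{$L$-flat} if $LK\to LE\to LB$ is an extension. The functor $L$ is \emph{conditionally flat} (on groups, or on connected spaces) if the pullback of an $L$-flat extension along any map from a group, or a connected space, is $L$-flat.
\end{definition}

The following reduction is due to \cite{FS}; see also \cite{GS}, and \cite{CD} for the fiberwise step. We prove it in the generality we need.

\begin{lemma}
\label{lem:admissible}
The functor $L$ is conditionally flat if and only if, for every $X$ and every extension $K\to E\to LX$ of local objects, the projection $E\times_{LX}X\to E$ is an $L$-equivalence.
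\end{lemma}

\begin{proof}
An extension of local objects is flat. If its pullback $K\to P\to X$ is flat, then $LP\to E$ is a map of extensions of $LX$ by $K$, hence invertible.

Conversely, let $K\to E\to B$ be flat and let $P$ be its pullback along $X\to B$. Then $E'=LE\times_{LB}LX$ is a local extension of $LX$ by $LK$, and $P'=E'\times_{LX}X\to E'$ is an $L$-equivalence by hypothesis. It remains to see that $P\to P'$ is one. This map lies over $X$ and is $K\to LK$ on fibers. For spaces it is thus a colimit of $L$-equivalences.

For groups, let $h\colon P\to C$ with $C$ local, and let $\psi\colon LK\to C$ extend $h|_K$. Uniqueness of extensions gives $\psi(xlx^{-1})=h(x)\psi(l)h(x)^{-1}$ for $x\in P$ and $l\in LK$. So $\psi$ and $h$ define a homomorphism on $LK\rtimes P$. It descends to $P'=(LK\rtimes P)/\{(\eta(k)^{-1},k)\}$ and is the only extension of $h$.
\end{proof}

\section{Localization of fibrations with connected fiber}
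\label{sec:spaces}

\begin{definition}
Let $f_i\colon A_i\to\Gamma_i$ be a class of maps from connected spaces to graphs, with connected fibers $\Phi_i$. The localization with respect to the maps $f_i$ and $\Sigma\Phi_i\to *$ is called a \emph{nullification over graphs}.
\end{definition}

\begin{theorem}
\label{thm:spaces}
The following localizations are conditionally flat on connected spaces:
\begin{itemize}
\item[(a)] nullifications over graphs;
\item[(b)] the functors $X\mapsto K(L'\pi_1X,1)$, where $L'$ is a conditionally flat localization of groups.
\end{itemize}
Conversely, let $L$ be conditionally flat on connected spaces. If $X\to LX$ is surjective on $\pi_1$ for all connected $X$, or if $K(\kk,2)$ is local for some field $\kk$, then $L$ is of type {\rm(a)} or {\rm(b)}.
\end{theorem}

The proof occupies the rest of the section. We first settle the case where graphs are local, and then show that non-aspherical local spaces force this case. We begin with Zabrodsky's lemma, compare \cite{Miller}.

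\begin{lemma}
\label{lem:zabrodsky}
Let $\Phi\to P\to E$ be an extension and let $C$ be local for $\Sigma\Phi\to *$. Then $\Map(E,C)\to\Map(P,C)$ is an equivalence onto the components of maps that are null-homotopic on $\Phi$.
\end{lemma}

\begin{proof}
By hypothesis $C\to\Map(\Phi,C)$ is an equivalence onto the components of null-homotopic maps. Now $\Map(P,C)$ is the space of sections of a fibration over $E$ with fiber $\Map(\Phi,C)$, and these components form the subfibration $E\times C$.
\end{proof}

The second half of the next proof is the argument used for locally cartesian localizations in \cite{GK}.

\begin{proposition}
\label{prop:sufficient}
A nullification over graphs is conditionally flat on connected spaces.
\end{proposition}

\begin{proof}
We claim that each defining map remains an $L$-equivalence after pullback along a map with connected fibers. This is clear for $\Sigma\Phi\to *$. Consider $f\colon A\to\Gamma$ and a map $E\to\Gamma$ with connected fibers. The latter has a section, as $\Gamma$ is one-dimensional. Hence the inclusion of the fiber $\Phi$ of $P=E\times_\Gamma A\to E$ factors through $A$. Every map from $A$ to a local space factors through $\Gamma$, so every map from $P$ to a local space is null on $\Phi$. The claim follows from Lemma~\ref{lem:zabrodsky}.

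Now let $K\to E\to LX$ be an extension of local spaces and let $C$ be local. Let $W\to LX$ be the fibration with fiber $\Map(K,C)$ characterized by
\[
\Map_{LX}(Y,W)\simeq\Map(E\times_{LX}Y,C)
\]
for spaces $Y$ over $LX$. For a defining map $A\to B$, the map $\Map(B,W)\to\Map(A,W)$ lies over the equivalence $\Map(B,LX)\to\Map(A,LX)$. It is an equivalence on fibers by the claim, so $W$ is local. Therefore $\Map_{LX}(LX,W)\simeq\Map_{LX}(X,W)$, that is, $\Map(E,C)\simeq\Map(E\times_{LX}X,C)$. Lemma~\ref{lem:admissible} applies.
\end{proof}

\begin{proposition}
\label{prop:graphslocal}
If $L$ is conditionally flat on connected spaces and all graphs are local, then $L$ is a nullification over graphs.
\end{proposition}

\begin{proof}
Let $X$ be connected and choose a graph $\Gamma$ with a $\pi_1$-surjective map $\Gamma\to LX$. The space $A=\Gamma\times_{LX}X$ is connected, and $f\colon A\to\Gamma$ is an $L$-equivalence by Lemma~\ref{lem:admissible}. Its fiber $\Phi$ is also the fiber of $X\to LX$. Lift $f$ to the covering of $\Gamma$ corresponding to the image of $\pi_1A$. This covering is equivalent to a graph, hence local, so the lift extends to a homotopy section over $\Gamma$. Thus $f$ is surjective on $\pi_1$ and $\Phi$ is connected.

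Apply Lemma~\ref{lem:admissible} again, to $\Gamma\vee S^1\to\Gamma\to LX$. We find that $A\cup_\Phi(\Phi\times S^1)\to\Gamma\vee S^1$ is an $L$-equivalence. Collapsing $A$ and $\Gamma$ gives an $L$-equivalence $\Phi_+\wedge S^1\to S^1$. Its section is an $L$-equivalence with cofiber $\Sigma\Phi$, so $L\Sigma\Phi\simeq *$.

Conversely, let $C$ be local for the maps $f$ and $\Sigma\Phi\to *$ obtained from all connected $X$. Every map $X\to C$ is null on $\Phi$, because its restriction to $A$ factors through $\Gamma$. By Lemma~\ref{lem:zabrodsky} it extends over $LX$. Thus each component of $C$ is a retract of its localization, and $C$ is local.
\end{proof}

In the remaining steps $\Gamma$ is a graph and $F=\pi_1\Gamma$. If $F\to\pi_1L\Gamma$ has a left inverse, then the aspherical space $\Gamma$ is a retract of $L\Gamma$, hence local. To each basis element $x$ of $F$ we attach a non-commuting variable $X$. Recall that the Magnus expansion $x\mapsto 1+X$ embeds $F$ in the ring of formal series over any field.

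\begin{proposition}
\label{prop:surjective}
Let $L$ be conditionally flat on connected spaces and surjective on $\pi_1$. If some local space has a non-zero homotopy group in degree at least $2$, then all graphs are local.
\end{proposition}

\begin{proof}
Taking loops, we find a connected local space $Y$ with $M=\pi_2Y\neq0$. Let $C$ be its universal cover. As $LC$ is simply connected, $LC\to Y$ lifts to a retraction $LC\to C$. So $C$ is local.

Call a fibration $P\to\Gamma$ \emph{induced} if it is pulled back from a fibration $E\to L\Gamma$ with connected fiber and local total space. Then $F$ acts on the homology of the fiber through $\pi_1L\Gamma$. By Lemma~\ref{lem:admissible} any map $g\colon P\to C$ extends over $E$. The fiber of the extension is local, and its fiber over $L\Gamma$ is connected since $\Omega C$ is. Hence the fiber of $g$ is again induced.

Let $1\neq w\in F$. Choose $m\in M$ of prime order $p$, or of infinite order with $p$ any prime. There are basis elements $x_1,\dots,x_r$, with $r\geq1$ and not necessarily distinct, such that the coefficient $c$ of $X_r\cdots X_1$ in the integral Magnus expansion of $w$ is prime to $p$.

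We construct induced fibrations $P_j\to\Gamma$ with fiber $(\Omega C)^{j+1}$, with coordinates $a_0,\dots,a_j$. Start with $P_0=\Gamma\times\Omega C$. The space $P_{j-1}$ is obtained from its fiber by attaching one cylinder $(\Omega C)^j\times[0,1]$ for each basis element. Define $g\colon P_{j-1}\to C$ by $g(a,t)=a_{j-1}(t)$ on the cylinder of $x_j$, and let $g$ be constant elsewhere. Let $P_j$ be the fiber of $g$. Transport along $x_j$ multiplies the new coordinate $a_j$ by $a_{j-1}$, and transport along the other basis elements fixes it.

Thus $x$ acts on $H_1((\Omega C)^{r+1})=M^{r+1}$ as $1+N_x$, where the $j$-th coordinate of $N_x(m_0,\dots,m_r)$ is $m_{j-1}$ if $j\geq 1$ and $x=x_j$, and is $0$ otherwise. The last coordinate of $w\cdot(m,0,\dots,0)$ is $cm\neq0$. So $w$ survives in $\pi_1L\Gamma$. The surjection $F\to\pi_1L\Gamma$ is therefore bijective, and $\Gamma$ is local.
\end{proof}

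Without surjectivity we must recognize the elements of $F$ among all series. Let $\PP$ be the $\kk$-vector space spanned by the monomials in the variables $X$, and let $\Lambda=\PP^*$ be the ring of all formal series. We write $q(v)$ for the coefficient of $v$ in $q$. Let $\Delta\colon\Lambda\to\Lambda\widehat\otimes\Lambda=(\PP\otimes\PP)^*$ be the continuous ring homomorphism with $\Delta x=x\otimes x$. It is dual to a commutative product $*$ on $\PP$, the infiltration product of \cite{CFL}. Since $\Delta X=X\otimes1+1\otimes X+X\otimes X$, we have
\begin{equation}
\label{eq:infiltration}
vX*wY=(v*wY)X+(vX*w)Y+\delta_{X,Y}(v*w)X .
\end{equation}
The series $g$ with $g(1)=1$ and $\Delta g=g\otimes g$ are the characters of $(\PP,*)$. They form a group $G$ containing $F$.

\begin{lemma}
\label{lem:series}
If $q\in G$ and $q\otimes1=1\otimes q$ in $\Lambda\otimes_{\kk F}\Lambda$, then $q\in F$.
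\end{lemma}

\begin{proof}
There are elements $T_X$ of the algebraic tensor product $\Lambda\otimes_\kk\Lambda$, almost all zero, such that
\[
q\otimes1-1\otimes q=\sum_X\bigl(T_X(X\otimes1)-(1\otimes X)T_X\bigr).
\]
Comparing coefficients gives $T_X(v,1)=q(vX)$ and $T_X(v,Yw)=T_Y(vX,w)$. Hence $T_X(v,w)=q(vXw)$. It follows that the series $v\mapsto q(vw)$, for all monomials $w$, span a finite-dimensional space. Moreover almost all the series $\mu_X\colon v\mapsto q(vX)$ vanish. These conclusions survive extension of scalars, so we now assume $\kk$ algebraically closed.

The subspace $J=\{u\in\PP\mid q(uw)=0\text{ for all monomials }w\}$ has finite codimension. It is the largest subspace of $\ker q$ stable under right concatenation by the variables. We claim that it is an ideal for $*$. Let $J_n$ be spanned by the $u*w$ with $u\in J$ and $w$ a monomial of length at most $n$. Since $q$ is a character, $J_n\subset\ker q$. By \eqref{eq:infiltration},
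\[
(u*wY)X=uX*wY-(uX*w)Y-\delta_{X,Y}(u*w)X,
\]
so $J_nX\subset J_n$ for all $X$, by induction on $n$. Thus $J_n\subset J$, as claimed.

Hence each $\mu_X$ lies in the space $\PP^\circ\subset\Lambda$ of functionals vanishing on some ideal of finite codimension. By the Chinese remainder theorem $\PP^\circ=\bigoplus_{g\in G}\PP^\circ_g$, where $\PP^\circ_g$ consists of those which vanish on a power of $\ker g$. Right multiplication by $h\in G$ is dual to an algebra automorphism of $\PP$, so it maps $\PP^\circ_g$ to $\PP^\circ_{gh}$. Therefore $\rho(u)=u(1)g$, for $u\in\PP^\circ_g$, defines a right $G$-linear map $\rho\colon\PP^\circ\to\kk G$ with $\rho(g)=g$.

Apply $\rho$ to the finite sum $q-1=\sum_X\mu_X(x-1)$ and project to $\kk[G/F]$. The right-hand side maps to zero, so $qF=F$.
\end{proof}

\begin{proposition}
\label{prop:field}
If $L$ is conditionally flat on connected spaces and $K(\kk,2)$ is local for some field $\kk$, then all graphs are local.
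\end{proposition}

\begin{proof}
Let $U\subset\Lambda$ and $U'\subset\Lambda\widehat\otimes\Lambda$ be the groups of series with constant term $1$. Let $U$ act on $\Lambda^2=\Lambda\times\Lambda$ by $u\cdot(a,b)=(au^{-1},ub)$. Truncating in degree and to finitely many variables shows that $U$, $U'$ and $\Lambda^2\rtimes U$ are inverse limits of groups having a finite central series with finite-dimensional vector spaces as factors. The classifying space of such a group is built by taking fibers of maps to spaces $K(\kk^d,2)$, so it is local. By the criterion for aspherical spaces in Section~\ref{sec:notation}, the classifying spaces of the three limits are local too.

Put $Q=\pi_1L\Gamma$. The inclusion $F\subset U$ extends to $\theta\colon Q\to U$. The homomorphisms $\Delta\theta$ and $\theta\otimes\theta$ from $Q$ to $U'$ agree on $F$, hence are equal. So $\theta(Q)\subset G$.

Let $E\to L\Gamma$ be the pullback of $K(\Lambda^2\rtimes U,1)\to K(U,1)$. It is an extension of local spaces, and its pullback to $\Gamma$ is $P=K(\Lambda^2\rtimes F,1)$. Lemma~\ref{lem:admissible} gives $H^2(E;\kk)\cong H^2(P;\kk)$.

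Let $\beta$ be any linear form on $\Lambda\otimes_{\kk F}\Lambda$. The $2$-cocycle $((a,b),(a',b'))\mapsto\beta(a\otimes b')$ on $\Lambda^2$ is $F$-invariant. Its class therefore extends to $P$, hence to $E$, and so is $Q$-invariant. The commutator pairing of the corresponding central extension takes the value $\beta(a\otimes b)$ on $(a,0)$ and $(0,b)$. Thus $\beta(q\otimes1)=\beta(1\otimes q)$ for all $q\in\theta(Q)$ and all $\beta$. By Lemma~\ref{lem:series}, $\theta(Q)=F$. So $\theta$ is a left inverse of $F\to Q$, and $\Gamma$ is local.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:spaces}]
Suppose that all connected local spaces are aspherical. Then $\pi_1X\to\pi_1LX$ is the universal map to a group with local classifying space, so $LX=K(L'\pi_1X,1)$ for a localization $L'$ of groups. Every $L'$ arises in this way. A map of connected spaces is an $L$-equivalence exactly when it induces an $L'$-equivalence on $\pi_1$. For a surjection $E\to L'\pi_1X$, the pullback of $K(E,1)\to LX$ to $X$ has fundamental group $E\times_{L'\pi_1X}\pi_1X$. So the criteria of Lemma~\ref{lem:admissible} for $L$ and $L'$ coincide. This settles (b) in both directions.

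Proposition~\ref{prop:sufficient} covers (a). For the converse we may now assume that some connected local space is not aspherical. Then graphs are local by Proposition~\ref{prop:surjective} or~\ref{prop:field}, and Proposition~\ref{prop:graphslocal} concludes.
\end{proof}

\section{Conditionally flat localizations of groups}
\label{sec:groups}

Let $L$ be a localization on a class $\GG$ as in Section~\ref{sec:notation}. Consider an extension $K\to E\to Q$ of local groups and a homomorphism $\varphi\colon K\to C$ to a local group. The normalizer of $K_\varphi=\{(k,\varphi(k))\mid k\in K\}$ in $E\times C$ is
\[
N(\varphi)=\{(e,c)\mid\varphi(eke^{-1})=c\varphi(k)c^{-1}\text{ for all }k\in K\}.
\]
The quotient $W(\varphi)=N(\varphi)/K_\varphi$ belongs to $\GG$ and maps to $Q$. It plays the role of the space $W$ in Proposition~\ref{prop:sufficient}.

\begin{definition}
We say that \emph{locality descends} if, for every surjection $E\to Q$ of local groups and every $G\to Q$, the group $G$ is local as soon as $E\times_QG$ is. A group $B$ is \emph{$L$-projective} if every homomorphism $B\to Q$ lifts along every surjection $E\to Q$ of local groups.
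\end{definition}

If $F$ is free in a variety $\GG$ and $F\to B$ is an $L$-equivalence, then $B$ is $L$-projective: lift the restriction to $F$ and extend it to $B$. In particular $LF$ is $L$-projective.

\begin{theorem}
\label{thm:groups}
The following are equivalent.
\begin{enumerate}
\item The localization $L$ is conditionally flat.
\item All the groups $W(\varphi)$ are local.
\item All the groups $N(\varphi)$ are local, and locality descends.
\end{enumerate}
If $\GG$ is a variety, for instance that of all groups, they are also equivalent to:
\begin{enumerate}
\item[(4)] All the groups $N(\varphi)$ are local, and $L$ is the localization with respect to a class of homomorphisms with $L$-projective targets.
\end{enumerate}
In {\rm(4)} the targets can be taken of the form $LF$, with $F$ free in $\GG$.
\end{theorem}

The proof rests on two lemmas.

\begin{lemma}
\label{lem:weyl}
The natural map $N(\varphi)\to E\times_QW(\varphi)$ is an isomorphism. For $\alpha\colon A\to Q$, the lifts of $\alpha$ to $W(\varphi)$ correspond bijectively, and naturally in $A$, to the homomorphisms $E\times_QA\to C$ restricting to $\varphi$ on $K$.
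\end{lemma}

\begin{proof}
The first map is a map of extensions of $W(\varphi)$ by $K$. A lift of $\alpha$ gives the composite $E\times_QA\to E\times_QW(\varphi)\cong N(\varphi)\to C$. Conversely, if $h\colon E\times_QA\to C$ extends $\varphi$, then $(e,a)\mapsto(e,h(e,a))$ takes values in $N(\varphi)$ and sends $K$ to $K_\varphi$. It thus induces a lift $A\to W(\varphi)$. The two constructions are mutually inverse.
\end{proof}

\begin{lemma}
\label{lem:descent}
If $L$ is the localization with respect to homomorphisms with $L$-projective targets, then locality descends.
\end{lemma}

\begin{proof}
Let $P=E\times_QG$ be local, let $f\colon A\to B$ be one of the given homomorphisms, and let $a\colon A\to G$. The composite $A\to Q$ extends uniquely to $\beta\colon B\to Q$, which lifts to $\tilde\beta\colon B\to E$. Extensions $b\colon B\to G$ of $a$ necessarily lie over $\beta$. They therefore correspond bijectively to the extensions $(\tilde\beta,b)\colon B\to P$ of $(\tilde\beta f,a)$ with first component $\tilde\beta$. Since $P$ is local, $(\tilde\beta f,a)$ has exactly one extension, and since $E$ is local its first component is $\tilde\beta$. So $G$ is local.
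\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:groups}]
(1)$\Rightarrow$(2). Write $W=W(\varphi)$ and extend $W\to Q$ to $LW\to Q$. Applying Lemma~\ref{lem:admissible} to $E\times_QLW\to LW$, we see that $E\times_QW\to E\times_QLW$ is an $L$-equivalence. The homomorphism $E\times_QW\to C$ corresponding to the identity of $W$ thus extends over $E\times_QLW$. By Lemma~\ref{lem:weyl} this gives a retraction $LW\to W$, so $W$ is local.

(2)$\Rightarrow$(1). Let $K\to E\to LG$ be an extension of local groups. Let $h\colon E\times_{LG}G\to C$ with $C$ local, and put $\varphi=h|_K$. Then $h$ corresponds to a lift $G\to W(\varphi)$ of $\eta$. Extensions of $h$ to $E$ correspond to sections $LG\to W(\varphi)$ extending this lift. As $W(\varphi)$ is local, the lift has a unique extension to $LG$, and it is a section by the universal property of $\eta$. Lemma~\ref{lem:admissible} gives (1).

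(1) and (2)$\Rightarrow$(3). The group $N(\varphi)\cong E\times_QW(\varphi)$ is a limit of local groups. If $E\times_QG$ is local, then the $L$-equivalence $E\times_QG\to E\times_QLG$ is an isomorphism. Dividing by $K$ shows that $G\cong LG$.

(3)$\Rightarrow$(2) follows from $N(\varphi)\cong E\times_QW(\varphi)$, and (4)$\Rightarrow$(3) is Lemma~\ref{lem:descent}.

Finally, assume (1)--(3) and let $\GG$ be a variety. For each $G$ choose a surjection from a free group $F$ of $\GG$ onto $LG$. It extends to a surjection $LF\to LG$, with kernel $K$ say. By Lemma~\ref{lem:admissible},
\begin{equation}
\label{eq:generators}
f_G\colon LF\times_{LG}G\longrightarrow LF
\end{equation}
is an $L$-equivalence. If $G$ is local for $f_G$, then the projection $LF\times_{LG}G\to G$ extends to $LF$. The extension kills $K$ and so induces a retraction $LG\to G$. Hence $L$ is the localization with respect to the maps $f_G$, which proves (4).
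\end{proof}

In two important cases the condition on normalizers is automatic. The argument for the second is close in spirit to the rigidity of polynomial maps proved in \cite{IKK}.

\begin{proposition}
\label{prop:normalizer}
If $L$ is an epireflection, or if all local groups are nilpotent, then all the groups $N(\varphi)$ are local.
\end{proposition}

\begin{proof}
For an epireflection, subgroups of local groups are local. In the second case put $N=N(\varphi)$ and extend its inclusion to $LN\to E\times C$, $b\mapsto(e_b,c_b)$. It suffices to show that the image lies in $N$, for then $N$ is a retract of $LN$. Write $b\cdot k=e_bke_b^{-1}$ and define $\delta(b,k)\in C$ by
\[
\varphi(b\cdot k)=\delta(b,k)\,c_b\varphi(k)c_b^{-1}.
\]
Suppose that $\delta$ takes values in the term $Z_i$ of the upper central series of $C$, where $i\geq1$. We show that it takes values in $Z_{i-1}$. By descending induction $\delta$ is then trivial, as required.

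Let $d_b(k)$ be the class of $\delta(b,k)$ in $Z=Z_i/Z_{i-1}$. Then $d_b$ is a homomorphism, it vanishes when $b$ comes from $N$, and $d_{bb'}(k)=d_b(b'\cdot k)+d_{b'}(k)$. Assume that all $d_b$ vanish on $K\cap Z_{j-1}(E)$, and let $k\in K\cap Z_j(E)$. Then $b\mapsto d_b(k)$ is a homomorphism $LN\to Z$ which is trivial on $N$. The iterated commutators $z\mapsto[z,c_1,\dots,c_{i-1}]$ embed $Z$ in a product of copies of the local group $C$, so this homomorphism is trivial. Induction on $j$ gives $d=0$.
\end{proof}

\begin{theorem}
\label{thm:epi}
Let $\GG$ be a variety, for instance that of all groups. Let $\VV\subset\GG$ be a subvariety and let $A_i\to F_i$ be a class of epimorphisms in $\GG$ onto free groups of $\VV$. The groups $C\in\VV$ for which every $A_i\to C$ factors through $F_i$ are the local groups of a conditionally flat epireflection. Every conditionally flat epireflection of $\GG$ arises in this way.
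\end{theorem}

\begin{proof}
The class described is closed under subgroups and products, so it defines an epireflection $L$. This is the localization with respect to the maps $A_i\to F_i$ and the projection from the free group of countable rank in $\GG$ onto that in $\VV$. All the targets are $L$-projective, because local groups lie in $\VV$. Apply Proposition~\ref{prop:normalizer} and Theorem~\ref{thm:groups}.

Conversely, let $L$ be a conditionally flat epireflection and let $\VV$ be the variety generated by the local groups. For $F$ free, $LF$ is the quotient of $F$ by the laws of the local groups, so it is free in $\VV$. The maps \eqref{eq:generators} are surjective, being pullbacks of the maps $G\to LG$, and they determine $L$.
\end{proof}

Taking all $F_i$ trivial and $\VV=\GG$ gives the nullifications. Taking no maps $A_i\to F_i$ gives the reflections onto varieties. We can now answer Question~C of \cite{FS}.

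\begin{corollary}
\label{cor:nilpotent}
\leavevmode
\begin{enumerate}
\item A localization of the category of nilpotent groups is conditionally flat if and only if locality descends.
\item A localization of abelian groups, or of nilpotent groups of class at most $c$, is conditionally flat if and only if it is the localization with respect to homomorphisms with $L$-projective targets. In particular, this holds for every localization with respect to homomorphisms whose sources are free in that variety.
\item The conditionally flat epireflections of abelian groups are the nullifications (with respect to classes of groups) and the functors $A\mapsto A/nA$.
\end{enumerate}
\end{corollary}

\begin{proof}
The first two parts follow from Theorem~\ref{thm:groups} and Proposition~\ref{prop:normalizer}. For the third, use Theorem~\ref{thm:epi} with $\VV$ generated by the local groups. Then $\VV$ consists of the $\Z/n$-modules for some $n\geq0$, and $L\Z=\Z/n$. We may replace $A_i$ by $A_i/nA_i$, which splits as $N_i\oplus F_i$. If $n=0$, then $L$ is the nullification of the $N_i$. If $n>0$, then $\Hom(N_i,\Z/n)=0$ forces $N_i=0$.
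\end{proof}

\section{Examples, counterexamples, and open questions}
\label{sec:examples}

\subsection{Between nullifications and varieties}
The local objects of a nullification are closed under extensions. In the first two examples they are not, and yet all free groups are local. So these functors are not nullifications within any variety.

\begin{example}
Groups in which $x^2=y^2$ implies $x=y$ are the local groups for the epimorphism $\langle x,y\mid x^2=y^2\rangle\to\Z$. The reflection onto this quasi-variety is conditionally flat by Theorem~\ref{thm:epi}. The source is the Klein bottle group, a non-local extension of $\Z$ by $\Z$.
\end{example}

\begin{example}
\label{ex:hypocentral}
Let $\gamma_\infty G$ be the stable term of the transfinite lower central series. It is the largest subgroup $J$ with $J\subset[J,G]$, and $G$ is \emph{hypocentral} if it is trivial. The epireflection $G\mapsto G/\gamma_\infty G$, studied in \cite{RS}, is conditionally flat. Indeed, let $E\to Q$ be onto, with $Q$ and $P=E\times_QG$ hypocentral. Then $J=\gamma_\infty G$ maps trivially to $Q$, so it is a subgroup of $P$. As $P\to G$ is onto, $[J,P]=J$. Hence $J=1$ and locality descends. The symmetric group $S_3$ is a non-local extension of local groups.
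\end{example}

\begin{example}
Let $A$ be the classifying space of $\langle a,t\mid tat^{-1}=a^2\rangle$, and let $f\colon A\to S^1$ be the projection, with fiber $\Phi=K(\Z[1/2],1)$. For the associated nullification over graphs, $\Phi$ and $S^1$ are local but $A$ is not. So this functor is not a nullification. All $K(\Z/2,n)$ are local, since $f$ is a homology equivalence and $\Phi$ is acyclic mod $2$. So it is not of type (b) in Theorem~\ref{thm:spaces} either.
\end{example}

\subsection{Rationalization and homological localization}
Let $R$ be $\Z/n$, with $n\geq2$, or a subring of $\Q$. Bousfield's $HR$-localization inverts the homomorphisms which are bijective on $H_1(-;R)$ and surjective on $H_2(-;R)$. Its local groups are closed under inverse limits and under central extensions by $R$-modules \cite{Bousfield}.

\begin{theorem}
\label{thm:negative}
The following localizations of groups are not conditionally flat:
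\begin{enumerate}
\item the localization with respect to the maps $p\colon\Z\to\Z$, for $p$ in any non-empty set of primes, and in particular rationalization;
\item the $HR$-localization, for every $R$ as above.
\end{enumerate}
\end{theorem}

\begin{proof}
In each case we exhibit a non-local $N(\varphi)$.

(1) Let $E=\R\rtimes\Q$, where $r$ acts as multiplication by $2^r$. The formula $(v,r)^n=((1+2^r+\dots+2^{(n-1)r})v,nr)$ shows that $E$ is uniquely divisible. So $\R\to E\to\Q$ is an extension of local groups. Let $p$ be one of the primes, put $C=E$, and let $\varphi\colon\R\to\R\subset C$ be $\Q$-linear with $\varphi(1)=1$ and $\varphi(2^{1/p})=0$. For $g=(0,1)$ the pair $(g,g)$ lies in $N(\varphi)$. Its only $p$-th root in $E\times C$ does not, because $\varphi(2^{1/p})\neq2^{1/p}\varphi(1)$.

(2) Let $S=R[[t]]$, let $V=\prod_{n\geq1}Se_n$, and put $K=S\oplus V$. Let $Q$ be the group of automorphisms $(\lambda,v)\mapsto(s\lambda,v+\lambda w)$ of $K$, with $s\in1+tS$ and $w\in V$. Put $E=K\rtimes Q$. The groups $E$ and $Q$ are the inverse limits of their reductions modulo the powers of $t$. These reductions have finite central series whose factors are $R$-modules, so $E$ and $Q$ are local. Let
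\[
V_0=\sum_{n\geq1}S(e_n-te_{n+1}),\qquad C=K/(tS\oplus V_0),
\]
and let $\varphi\colon K\to C$ be the projection. The $R$-module $C$ is local. We have $e_1\notin V_0$, as one sees from the $S$-linear map $\bigoplus Se_n\to S[t^{-1}]$ sending $e_n$ to $t^{-n}$.

Let $B$ be free on $y,z_1,z_2,\dots$ and let $F$ be free on $y,x_1,x_2,\dots$. The homomorphism $F\to B$ fixing $y$ and sending $x_n$ to $z_n[y,z_{n+1}]^{-1}$ is bijective on $H_1$. As $H_2(B;R)=0$, it is an $HR$-equivalence. Define $B\to Q\subset E\times C$ by sending $y$ to $(s,w)=((1+t)^{-1},0)$ and $z_n$ to $(1,e_n)$. Then $x_n$ goes to $(1,e_n-te_{n+1})$.

An element $u\in Q$ lies in $N(\varphi)$ exactly when $\varphi u=\varphi$. This holds for $y$ and the $x_n$, but not for $z_1$. So $F\to N(\varphi)$ has no extension to $B$, its unique extension into $E\times C$ being the map just defined.
\end{proof}

\subsection{A non-surjective example without laws}
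A \emph{nullhomologous system} over $G$ is a finite system of equations $x_i=w_i$, for $1\leq i\leq n$. Here $w_i\in G*F(x_1,\dots,x_n)$ has exponent sum zero in each $x_j$. Such systems underlie the algebraic closures of Levine \cite{Levine} and Cha \cite{Cha}. We combine them with Example~\ref{ex:hypocentral}.

\begin{theorem}
\label{thm:closure}
The hypocentral groups in which every nullhomologous system has a solution are the local groups of a conditionally flat localization $L$. For $F$ free of rank two, $F\to LF$ is injective and not surjective.
\end{theorem}

\begin{proof}
In a hypocentral group $G$ solutions are unique. Indeed, given two solutions $x$ and $x'$, let $J$ be the normal closure of the $x_i^{-1}x_i'$. The condition on exponent sums gives $w_i(x)\equiv w_i(x')$ modulo $[J,G]$, so $J\subset[J,G]$ and $J=1$. Unique solvability is locality for a set of homomorphisms. So is hypocentrality, since by a countable closure argument it can be tested on countable subgroups. Hence $L$ exists.

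We check condition (3) of Theorem~\ref{thm:groups}. Locality descends, by Example~\ref{ex:hypocentral} and because solvability of systems passes to quotients. The group $N=N(\varphi)$ is hypocentral, being a subgroup of $E\times C$. A system over $N$ has a solution $x_1,\dots,x_n$ in $E\times C$. We must show that $H=\langle N,x_1,\dots,x_n\rangle$ normalizes $K_\varphi$.

The normal closure of $K_\varphi$ in $H$ is $K_\varphi J$, where $J$ is its intersection with $1\times C$. Write $\gamma(k)=(k,\varphi(k))$. For $h\in H$ with first component $e_h$, put $h\cdot k=e_hke_h^{-1}$. Then
\[
h\gamma(k)h^{-1}=\gamma(h\cdot k)\,d_h(k),\qquad d_h(k)\in J.
\]
Modulo $[J,H]$ we obtain homomorphisms $d_h\colon K_{ab}\to J/[J,H]$. They satisfy $d_{hh'}=d_h\circ h'+d_{h'}$, and $d_h=0$ for $h\in N$. Expanding $x_i=w_i$ by this rule gives $d_{x_i}=\sum_jd_{x_j}\circ a_{ij}$. Here $a_{ij}\in\Z H$ has augmentation equal to the exponent sum of $x_j$ in $w_i$, which is zero. Thus for all $u_1,\dots,u_n\in K_{ab}$,
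\begin{equation}
\label{eq:fox}
\sum_jd_{x_j}\Bigl(u_j-\sum_ia_{ij}u_i\Bigr)=0.
\end{equation}

The $n$ arguments in \eqref{eq:fox} can be prescribed at will. To see this, write $a_{ij}=\sum_hn_{ijh}(h-1)$ and let $k_1,\dots,k_n\in K$. The nullhomologous system
\[
z_j=k_j\prod_{i,h}[e_h,z_i]^{n_{ijh}}
\]
has a solution in $E$. Its image in $Q$ is trivial by uniqueness, so $z_j\in K$. The classes $u_j$ of the $z_j$ satisfy $u_j-\sum_ia_{ij}u_i=[k_j]$.

Therefore all $d_{x_j}$ vanish, and hence so do all $d_h$. This means that $K_\varphi J\subset K_\varphi[J,H]$, so $J\subset[J,H]$. Since $H$ is hypocentral, $J=1$. Thus $N$ is local and $L$ is conditionally flat.

Nilpotent groups are local: if $x$ solves a system modulo one term of the lower central series, then $w(x)$ solves it modulo the next. As $F$ is residually nilpotent, it embeds in $LF$. Let $a,b$ be a basis of $F$. The equation $x=a[b,x]$ has no solution in the quotient $\Z[t^{\pm1}]\rtimes\langle t\rangle$, where $a\mapsto1\in\Z[t^{\pm1}]$ and $b\mapsto t$, because there it reads $(2-t)x=1$. So $F\neq LF$.
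\end{proof}

\subsection{Open questions}
The converse in Theorem~\ref{thm:spaces} leaves one case undecided. It concerns functors which are not surjective on $\pi_1$ and have non-aspherical local spaces, but no local $K(\kk,2)$.

\medskip

\noindent{\bf Question 1.} Let $L$ be conditionally flat on connected spaces, with a connected local space that is not aspherical. Must all graphs be local?

\medskip

By Proposition~\ref{prop:graphslocal}, a positive answer would remove the assumption from Theorem~\ref{thm:spaces}. For groups, our proof of Theorem~\ref{thm:closure} uses hypocentrality for a subgroup $J$ that need not be normally generated by finitely many elements.

\medskip

\noindent{\bf Question 2.} Is Levine's algebraic closure itself conditionally flat?

\end{document}
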